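\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\defin}[1]{\textbf{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hH}{\widehat{H}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

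\title[Contact type boundary and Hamiltonian actions]{A short proof that
  symplectic actions on manifolds with contact type boundary are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Marinković and Niederkrüger-Eid proved that a symplectic action of a
  compact Lie group on a compact connected symplectic manifold with
  non-empty convex contact type boundary is Hamiltonian.  Their proof
  develops Morse-Bott theory for manifolds with boundary and then adapts
  it to a non-compact covering space.

  We deduce the theorem from the equivariant Darboux theorem by an
  elementary argument with a finite cover.  The same argument shows that
  local extrema of the Hamiltonian at fixed points are global, and that
  its level sets in the completed manifold are connected.
\end{abstract}

\maketitle

\tableofcontents

A symplectic vector field has Hamiltonian functions locally, but they need
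not fit together, as a translation of the $2$-torus shows.  For a circle
action on a closed manifold, McDuff \cite{McD88} observed that they do fit
together if one of them has a local extremum; see
\cite[Theorem~3.5]{Gia00} for a version about closed $1$-forms.
Marinković and Niederkrüger-Eid discovered that a convex boundary has the
same effect \cite[Theorem~A]{MN22}.

\begin{maintheorem}\label{thm:A}
  Every symplectic action of a compact Lie group~$G$ on a compact
  connected symplectic manifold $(W,\omega)$ with non-empty convex contact
  type boundary is Hamiltonian.
\end{maintheorem}

The only earlier proof we know is the original one.  It follows the
gradient flow of the multivalued Hamiltonian on a covering space.  This
requires the convergence of trajectories, stable manifolds for critical
sets that meet the boundary, a doubling construction, a uniform bound on
the diameter of trajectories, and a transversality argument.

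The proof given here needs none of these tools, and no metric or covering
space either.  Its idea is the following.  Far out in the cylindrical end
of $W$, the Hamiltonian is given by a formula.  Cut it off below a high
level, and extend it by a constant to the whole manifold.  Now lower the
level.  The completed manifold is covered by \emph{finitely many} open
sets, in each of which all superlevel sets of the local Hamiltonian are
connected.  Because of this, the only thing that can happen on the way down
is that the function spreads to a new member of the cover.  After finitely
many steps it has reached all of them, and we have a global Hamiltonian.

\medskip

Section~\ref{sec:prelim} fixes notation.  Section~\ref{sec:forms} carries
out the argument above for an arbitrary closed $1$-form, and
Section~\ref{sec:symplectic} applies it to group actions.  The proof of
Theorem~\ref{thm:A} consists of Lemma~\ref{lem:local},
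Theorem~\ref{thm:exact} and Section~\ref{sec:proofA}.

\medskip

The rest of the article shows that the other results for which \cite{MN22}
uses the gradient flow come out of the same argument.  Let $H$ be a
Hamiltonian function of a one-parameter subgroup of $G$, for instance of a
circle action.  Write $\xi^+$ and $\xi^-$ for the parts of $\partial W$
where the orbits are positively and negatively transverse to an invariant
contact structure.  In the next two statements, $\partial W$ may be empty.
The first is the global part of \cite[Theorem~B]{MN22}, and the second is
\cite[Theorem~E]{MN22}.

\begin{maintheorem}\label{thm:B}
  Exactly one of the following holds.
  \begin{itemize}
  \item[(a)] The critical points of $H$ that are local maxima form a
    single component~$C_{\max}$ of $\Crit(H)$, and $H$ is strictly smaller
    outside $C_{\max}$.  The set~$\xi^+$ is empty, and
    $\pi_1(C_{\max})\to\pi_1(W)$ is onto.
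  \item[(b)] No critical point is a local maximum, and $H$ attains its
    maximum on $\xi^+$.  The set~$\xi^+$ is connected, and
    $\pi_1(\xi^+)\to\pi_1(W)$ is onto.
  \end{itemize}
  The same alternative holds for minima and $\xi^-$.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
  The extension~$\hH$ of $H$ to the completion~$\hW$ has connected or
  empty level sets.
\end{maintheorem}

\subsection*{Related work}

Tracking the components of superlevel sets as the level moves goes back, in
this subject, to Atiyah \cite{Ati82} and Guillemin--Sternberg \cite{GS82}.
The idea of replacing their Morse theory by local connectedness properties
and point-set topology is due to Condevaux, Dazord and Molino \cite{CDM88}.
It was developed in \cite{HNP94, BK10}, and applied to multivalued moment
maps in \cite{Sle03, BOR06}; for connectedness results on symplectizations,
see \cite{CK10}.  Our proof belongs to this tradition, and our treatment of
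the quadratic model is standard there.  We do not invoke any of these
local-to-global theorems.  They are usually stated for proper or closed
maps, whereas $\hH$ is in general neither.  The invariant collar and the
form of the Hamiltonian on it are as in \cite{MN22}.

\section{Definitions and standard facts}\label{sec:prelim}

Throughout, $(W,\omega)$ is a compact connected symplectic manifold of
dimension~$2n$, and $G$ is a compact Lie group, possibly disconnected, that
acts on it by symplectomorphisms.  Each $X$ in the Lie algebra~$\gfrak$
generates a vector field~$X_W$.  The action is \defin{Hamiltonian} if there
are functions~$H_X$, depending linearly on $X$, such that
\begin{equation*}
  dH_X = -\iota_{X_W}\omega \qquad\text{and}\qquad
  H_{\Ad_g X}(gp) = H_X(p)
\end{equation*}
for all $g\in G$ and $p\in W$.  The second equation says that the moment
map $p\mapsto (X\mapsto H_X(p))$ is equivariant.

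The boundary $V=\partial W$ is of \defin{convex contact type} if near $V$
there is a vector field~$Y$ with $\mathcal{L}_Y\omega=\omega$ that points
transversely outwards.  We always assume this.  After averaging over $G$,
we may take $Y$ to be invariant.  Its flow then gives a collar
$(-\delta,0]\times V$ on which $G$ acts through the second factor, and on
which $\iota_Y\omega=e^s\alpha$ for an invariant contact form~$\alpha$ on
$V$.  The action and the form $\omega=d(e^s\alpha)$ extend to the
\defin{completion}
\begin{equation*}
  \hW = W\cup_V \bigl([0,\infty)\times V\bigr) \;.
\end{equation*}

Fix $X\in\gfrak$, and consider the closed $1$-form
$\eta=-\iota_{X_{\hW}}\omega$ on $\hW$.  We need two facts about it.
First, Cartan's formula and the invariance of $e^s\alpha$ give
\begin{equation}\label{eq:end}
  \eta = d(e^s h) \quad\text{on } (-\delta,\infty)\times V \;,
  \qquad\text{where } h=\alpha(X_W)\colon V\to\RR \;.
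\end{equation}
In this notation, $\xi^\pm=\{\pm h>0\}$.

Second, every point $p\in\hW$ is the center of arbitrarily small coordinate
balls $B\subset\CC^n$ in which $\eta=df$ with
\begin{equation}\label{eq:model}
  f(z)=\operatorname{Re} z_1 \qquad\text{or}\qquad
  f(z)=w_1|z_1|^2+\dots+w_n|z_n|^2 \;,\quad w_j\in\RR \;.
\end{equation}
If $\eta_p\ne0$, use a local primitive as a coordinate.  If $\eta_p=0$,
then $p$ is fixed by the torus $T=\overline{\exp(\RR X)}$.  The equivariant
Darboux theorem \cite[Section~4]{GS82} says that a neighborhood of $p$ is
$T$-equivariantly symplectomorphic to a ball around $0$ in $\CC^n$ on which
$T$ acts by diagonal unitary matrices.  This gives the second model.

It follows from \eqref{eq:model} that the interior of the zero set of
$\eta$ is closed.  Hence \emph{if $h$ vanishes on a component of $V$, then
$\eta$ vanishes identically.}

\section{Closed $1$-forms and truncated primitives}\label{sec:forms}

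In this section, $\eta$ is any closed $1$-form on a connected manifold~$M$
without boundary.  We write $t_+=\max(t,0)$, with $(-\infty)_+=0$, and we
regard the empty set as connected.

\begin{definition}
  A \defin{cap} is a continuous function $u\colon M\to[0,\infty)$ whose
  restriction to the open set $\{u>0\}$ is a primitive of $\eta$.
\end{definition}

If $F$ is a global primitive of $\eta$, then $F_+$ is a cap.  We will prove
the converse under the following hypothesis.

\begin{definition}\label{def:good}
  A \defin{good chart} is an open set $U\subset M$ together with a
  primitive $f\colon U\to\RR$ of $\eta$ such that
  \begin{itemize}
  \item[(i)] $\{f>a\}$ is connected for every $a\in\RR$;
  \item[(ii)] every local maximum of $f$ is a global maximum of $f$.
  \end{itemize}
  A \defin{good atlas} consists of finitely many good charts $(U_i,f_i)$
  and of closed subsets~$C_i$ of $M$ that cover $M$, with
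  $C_i\subset U_i$, such that
  \begin{itemize}
  \item[(iii)] if $f_i$ is bounded above on a non-empty, relatively open
    and closed subset of $C_i\cap C_j$, then it attains a maximum on that
    subset.
  \end{itemize}
\end{definition}

Condition~(iii) is automatic when $C_i$ or $C_j$ is compact.

\begin{lemma}\label{lem:local}
  Let $(U,f)$ be a good chart, and let $u$ be a cap that does not vanish
  identically on $U$.  Then $u=(f-a)_+$ on $U$ for some constant~$a$.
\end{lemma}
\begin{proof}
  Take $x\in U$ with $u(x)>0$, and set $a=f(x)-u(x)$.  The subset of
  $\{f>a\}$ on which $u=f-a$ contains $x$ and is relatively closed.  It is
  also open, since $u-f$ is locally constant where $u>0$.  By~(i), it is
  all of $\{f>a\}$.

  If a second point $x'\in U$ with $u(x')>0$ gives the constant~$a'$, then
  $f-a=u=f-a'$ on the set $\{f>\max(a,a')\}$, which contains $x$ or $x'$.
  Hence $a'=a$ and $f(x')>a$.  So $u$ vanishes on $\{f\le a\}$.
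\end{proof}

\begin{theorem}\label{thm:exact}
  Suppose that $\eta$ has a good atlas, and let $u_0$ be a cap that is not
  identically zero.  Then $\eta$ has a primitive $F\colon M\to\RR$ with
  $u_0=F_+$.
\end{theorem}
\begin{proof}
  Call a cap~$u$ an \emph{enlargement} if $u_0=(u-t)_+$ for some constant
  $t\ge0$.  Choose an enlargement~$u$ for which $\{u>0\}$ meets as many of
  the $U_k$ as possible.  By Lemma~\ref{lem:local}, we can write
  $u=(g_k)_+$ on $U_k$, where either $g_k$ is $f_k$ plus a constant and
  takes some positive value, or $g_k\equiv-\infty$.  We claim that all of
  the sets
  \begin{equation*}
    K_{ij} = \bigl\{x\in C_i\cap C_j \bigm| g_i(x)>g_j(x)\bigr\}
  \end{equation*}
  are empty.

  Suppose not.  Two primitives differ by a locally constant function, so
  $K_{ij}$ is open and closed in $C_i\cap C_j$.  Moreover $g_i\le0$ on
  $K_{ij}$, because $g_i(x)>0$ forces $g_i(x)=u(x)=g_j(x)$.  By~(iii), we
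  can therefore choose $i$, $j$ and $x\in K_{ij}$ for which $b=g_i(x)$ is
  as large as possible, and $b\le0$.

  Wherever $g_k$ and $g_l$ differ on $C_k\cap C_l$, both are at most $b$.
  Hence the functions $(g_k-b)_+$ on the closed sets~$C_k$ glue to a
  continuous function~$v$ on $M$.  This is a cap: if $v(y)>0$, then the
  $g_k$ with $y\in C_k$ are primitives that agree at $y$, hence near $y$,
  and the corresponding $C_k$ cover a neighborhood of $y$.  Since
  $u=(v+b)_+$, the cap~$v$ is an enlargement, and $v\ge u$.  It follows
  that
  \begin{equation}\label{eq:whole}
    v=(g_k-b)_+ \quad\text{on all of $U_k$, for every $k$.}
  \end{equation}
  Indeed, if $g_k\equiv-\infty$, then $v$ vanishes on $U_k$ by the choice
  of $u$.  Otherwise $v=u-b=g_k-b$ on the non-empty set $\{g_k>0\}$, and
  Lemma~\ref{lem:local} applies.

  Now $g_i(x)\le0$, while $g_i$ takes a positive value.  By~(ii), $x$ is
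  not a local maximum of $g_i$.  So there are points $y\in U_i\cap U_j$
  arbitrarily close to $x$ with $g_i(y)>b$.  At these points
  \eqref{eq:whole} gives $g_i(y)=g_j(y)$, and in the limit
  $g_i(x)=g_j(x)$.  This contradicts $x\in K_{ij}$ and proves the claim.

  Thus the $g_k|_{C_k}$ glue to a function $g\colon M\to[-\infty,\infty)$
  with $g_+=u$.  The set $\{g=-\infty\}$ and its complement are both unions
  of sets~$C_k$, so both are closed.  As $M$ is connected and
  $u\not\equiv0$, the function~$g$ is finite everywhere.  It is a primitive
  of $\eta$ by the argument given for $v$, and $F=g-t$ satisfies
  $F_+=u_0$.
\end{proof}

\subsection{Superlevel sets}

The following complement is used only for Theorems~\ref{thm:B}
and~\ref{thm:C}.

\begin{proposition}\label{prop:super}
  Suppose that $\eta=dF$ has a good atlas in which each $U_k$ lies in a
  simply connected open subset of $M$.  Then every non-empty superlevel set
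  $S=\{F>a\}$ is connected, and $\pi_1(S)\to\pi_1(M)$ is onto.
\end{proposition}
\begin{proof}
  Let $u_0$ be equal to $F-a$ on one component of $S$, and to $0$
  elsewhere.  This is a cap, so $u_0=(F-a)_+$ by Theorem~\ref{thm:exact}.
  Hence $S$ is connected.

  The connected covering of $M$ that corresponds to the image of $\pi_1(S)$
  has a section over $S$, and we must find a section over $M$.  Repeat the
  proof of Theorem~\ref{thm:exact}, admitting only those enlargements~$u$
  for which there is a section~$\sigma$ over $\{u>0\}$.  If $g_k$ is
  finite, then $\{g_k>0\}$ is connected and the covering is trivial over
  $U_k$.  So $\sigma$ agrees on $\{g_k>0\}$ with a section~$\sigma_k$
  defined over $U_k$.  When $g_i$ and $g_j$ are both finite, add to
  $K_{ij}$ the points of $C_i\cap C_j$ at which $\sigma_i\ne\sigma_j$.
  The set~$K_{ij}$ is still open and closed in $C_i\cap C_j$, and still
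  $g_i\le0$ on it.

  If some $K_{ij}$ is non-empty, choose $i,j,x,b,v$ as before.  The
  $\sigma_k|_{C_k}$ glue to a section~$\tau$ over $\{v>0\}$, so $v$ is
  admitted and \eqref{eq:whole} holds.  Since $\tau$ extends $\sigma$, it
  agrees with $\sigma_k$ on $\{g_k>0\}$, and therefore on the connected
  set $\{g_k>b\}$.  The points~$y$ near $x$ thus satisfy
  $\sigma_i(y)=\sigma_j(y)$ as well as $g_i(y)=g_j(y)$, and passing to the
  limit again contradicts $x\in K_{ij}$.  So all $K_{ij}$ are empty, $g$ is
  finite, and the $\sigma_k|_{C_k}$ glue to a section over $M$.
\end{proof}

\section{Group actions on manifolds with contact type
  boundary}\label{sec:symplectic}

We return to the form $\eta=-\iota_{X_{\hW}}\omega$ on $M=\hW$.

\subsection{Existence of a moment map}\label{sec:proofA}

\begin{lemma}\label{lem:atlas}
  The form~$\eta$ has a good atlas in which each $U_i$ lies in a simply
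  connected open subset of $\hW$.
\end{lemma}
\begin{proof}
  \emph{The balls of \eqref{eq:model} are good charts.}  This is clear in
  the linear case.  In the quadratic case, if $B$ has radius~$R$, then
  $\{f>a\}$ is the image of
  \begin{equation*}
    \TT^n\times\Bigl\{\rho\in[0,\infty)^n \Bigm|
    \sum\rho_j<R^2,\ \sum w_j\rho_j>a\Bigr\}
  \end{equation*}
  under $z_j=\sqrt{\rho_j}\,e^{i\theta_j}$.  The second factor is convex,
  which proves~(i).  If $f$ has a local maximum at $z$, then $f(z)=0$ and
  all $w_j\le0$, which proves~(ii).

  \smallskip

  \emph{Charts along the end.}  Set $f=e^sh$ and $\phi_t(s,y)=(s+t,y)$, so
  that $f\circ\phi_t=e^tf$.  Given $y\in V$, choose an open disk
  $\Delta\subset V$ around $y$, and a ball
  $B\subset(-\delta,\infty)\times\Delta$ as above around $(0,y)$.  By
  \eqref{eq:end}, $f$ differs on $B$ from the model function by a constant,
  so $(B,f)$ is good.  We claim that $(U,f)$ is good as well, where
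  \begin{equation*}
    U=\bigcup_{t\ge0}\phi_t(B) \subset (-\delta,\infty)\times\Delta \;.
  \end{equation*}
  The set $U\cap\{f>a\}$ is the union of the connected sets $\phi_t(B_t)$,
  where $B_t=B\cap\{f>ae^{-t}\}$.  Take two of its points, $\phi_t(z)$ and
  $\phi_{t'}(z')$, labeled so that $ae^{-t'}\le ae^{-t}$.  Then
  $z\in B_\tau$ for all $\tau$ between $t$ and $t'$, so the path
  $\phi_\tau(z)$ joins the first point to $\phi_{t'}(B_{t'})$.  This
  proves~(i).  If $\phi_t(z)$ is a local maximum of $f$, with $z\in B$,
  then so is $z$, and $f(z)=\partial_sf(z)=0$.  Hence $f\le0$ on $B$, and
  so on $U$, while $f(\phi_t(z))=0$.  This proves~(ii).

  \smallskip

  \emph{The atlas.}  The chart~$U$ contains $[0,\infty)\times D$ for some
  compact neighborhood~$D$ of $y$ in $V$.  For the $C_i$, take finitely
  many such products that cover $[0,\infty)\times V$, together with
  finitely many compact subsets of good balls that cover $W$.
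  Condition~(iii) needs checking only when $C_i$ and $C_j$ are both
  products.  An open and closed subset of $C_i\cap C_j$ then has the form
  $[0,\infty)\times D'$ with $D'$ compact.  If $e^sh$ is bounded above on
  it, then $h\le0$ on $D'$, and a maximum is attained on $\{0\}\times D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  We first show that $\eta$ is exact for every $X\in\gfrak$.  If
  $h\equiv0$, then $\eta=0$.  Otherwise, after replacing $X$ by $-X$ if
  necessary, $m=\max_V h$ is positive.  Then
  \begin{equation*}
    u_0=(e^sh-m)_+ \ \text{ on } [0,\infty)\times V \;,\qquad
    u_0=0 \ \text{ on } W
  \end{equation*}
  defines a non-zero cap, and $\eta$ is exact by Lemma~\ref{lem:atlas} and
  Theorem~\ref{thm:exact}.

  Equivariance is obtained by the usual averaging.  Using a basis of
  $\gfrak$, choose primitives~$F_X$ of $-\iota_{X_W}\omega$ that depend
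  linearly on $X$, and set
  \begin{equation*}
    H_X(p)=\int_G F_{\Ad_gX}(gp)\,dg
  \end{equation*}
  with the normalized Haar measure.  Since $g$ preserves $\omega$ and maps
  $X_W$ to $(\Ad_gX)_W$, the function $p\mapsto F_{\Ad_gX}(gp)$ is a
  primitive of $-\iota_{X_W}\omega$ for each $g$, and hence so is $H_X$.
  The invariance of the measure gives $H_{\Ad_gX}(gp)=H_X(p)$.
\end{proof}

\begin{remark}
  McDuff's criterion follows in the same way.  Let $W$ be closed, and
  suppose that a local primitive of $\eta$ has a local maximum on a
  component~$C$ of the zero set of $\eta$.  By \eqref{eq:model}, on a small
  tubular neighborhood of $C$ there is a primitive~$f$ that vanishes on $C$
  and is negative elsewhere.  For small $\varepsilon>0$, the function
  $(f+\varepsilon)_+$ extends by zero to a cap.
\end{remark}

\subsection{Extrema and boundary components}

Let $H$ be a Hamiltonian function of $X_W$, and let $\hH$ be the primitive
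of $\eta$ that extends it to $\hW$.  By \eqref{eq:end},
\begin{equation}\label{eq:ray}
  \hH(s,y)=H(y)+(e^s-1)\,h(y) \qquad\text{for $s>-\delta$ and $y\in V$.}
\end{equation}
Let $r\colon\hW\to W$ be the retraction that collapses each ray
$[0,\infty)\times\{y\}$ to $y$.  It is a homotopy equivalence.  By
Lemma~\ref{lem:atlas}, Proposition~\ref{prop:super} applies to $\hH$ and to
$-\hH$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Suppose that some critical point is a local maximum.  Let $C$ be its
  component in $\Crit(H)$, and let $a=H(C)$.  By \eqref{eq:model} and
  \eqref{eq:end}, $C$ is a compact submanifold transverse to $V$, and $H<a$
  at nearby points outside $C$.  On $C\cap V$ we have $h=\partial_sH=0$, so
  $h=H-a$ near $C\cap V$ in $V$.  We can thus choose a compact
  neighborhood~$N$ of $C$ in $W$, contained in a tubular neighborhood, with
  $H<a$ on $N\setminus C$ and $h\le0$ on $N\cap V$.  By \eqref{eq:ray},
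  $\hH\le H\circ r$ on $r^{-1}(N)$.

  Choose $b<a$ such that $H\le b$ on the frontier of $N$ in $W$.  Then
  $r^{-1}(N)$ meets the connected set $\{\hH>b\}$ in a non-empty open and
  closed subset, so $\{\hH>b\}\subset r^{-1}(N)$.  Consequently
  \begin{equation}\label{eq:max}
    \hH=a \ \text{ on } r^{-1}(C) \;,\qquad \hH<a \ \text{ elsewhere.}
  \end{equation}
  In particular $C$ is unique, and $\xi^+$ is empty because $\hH$ is
  bounded above.  Since $\pi_1(\{\hH>b\})\to\pi_1(\hW)$ is onto, and $r$
  maps $\{\hH>b\}$ into a tubular neighborhood of $C$, the map
  $\pi_1(C)\to\pi_1(W)$ is onto.  This is case~(a).

  Suppose now that no critical point is a local maximum.  Then $H$ attains
  its maximum at a regular point $y\in V$.  There $dH$ vanishes on $T_yV$,
  so $h(y)=\partial_sH(y)>0$.  For $a>\max_WH$, equation~\eqref{eq:ray}
  shows that $r(\{\hH>a\})=\xi^+$, and Proposition~\ref{prop:super} gives
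  case~(b).

  For minima, replace $X$ by $-X$.
\end{proof}

For groups of rank at least~$2$, the next statement is
\cite[Theorem~D]{MN22}.

\begin{corollary}\label{cor:connected}
  If $G$ acts effectively and $\dim G\ge2$, then $\partial W$ is connected.
\end{corollary}
\begin{proof}
  Suppose that $V$ is disconnected, and pick $y\in V$.  As
  $\dim\gfrak\ge2$, there is an $X\ne0$ with $h(y)=\alpha_y(X_W)=0$.  By
  effectiveness $\eta\not\equiv0$, so every component of $V$ meets $\xi^+$
  or $\xi^-$.  These two sets are connected by Theorems~\ref{thm:A}
  and~\ref{thm:B}.  Hence both are non-empty, and they lie in different
  components of $V$.  So $h$ does not change sign near $y$, and $y$ is a
  local extremum of $\hH$ by \eqref{eq:end}.  But then Theorem~\ref{thm:B}
  says that $\xi^+$ or $\xi^-$ is empty.
\end{proof}

\subsection{Level sets in the completion}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
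  Let $L=\hH^{-1}(a)$ be non-empty.  If $L$ contains a local extremum~$p$
  of $\hH$, then by \eqref{eq:end} the point $r(p)$ is a local extremum of
  $\hH$ with the same value.  In this case $L$ is connected by
  \eqref{eq:max}, applied to $X$ or $-X$.

  Otherwise, $L$ lies in the closure of each of the connected sets
  $S^+=\{\hH>a\}$ and $S^-=\{\hH<a\}$.  Suppose that $L=L_1\sqcup L_2$ with
  $L_1$ and $L_2$ closed and non-empty.  The open sets $\hW\setminus L_1$
  and $\hW\setminus L_2$ are then connected and cover $\hW$, and their
  intersection $S^+\sqcup S^-$ is disconnected.  The Mayer--Vietoris
  sequence yields a non-zero class in $H^1(\hW;\RR)$ that vanishes on
  $\hW\setminus L_1$, and hence on $S^+$.  This is impossible, since
  $\pi_1(S^+)\to\pi_1(\hW)$ is onto.
\end{proof}

\section{Outlook}

We have not revisited the local assertions of \cite[Theorem~B]{MN22}, nor
the argument with Stokes' theorem that excludes a disconnected boundary in
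dimension~$4$ \cite[Theorem~C]{MN22}.  Marinković and Niederkrüger-Eid ask
whether a circle action admits a disconnected contact type boundary in
dimension at least~$6$.  Our method does not decide this, although by
Corollary~\ref{cor:connected} the circle could not be enlarged to a compact
group of higher dimension acting effectively.

They also ask for a convexity theorem for tori of arbitrary dimension.  In
view of the proof above, this suggests the following question.

\begin{question}
  Does Theorem~\ref{thm:exact} have an analogue for $\RR^k$-valued closed
  $1$-forms that shows that the moment map of a $\TT^k$-action on $\hW$ has
  connected fibers?
\end{question}

\end{document}
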